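\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mor}{\operatorname{Mor}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\bdd}{\operatorname{bdd}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\B}{\mathfrak{b}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
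\newcommand{\Pm}{\mathcal{P}^{-}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\title[Commuting automorphisms and amalgamation]{Commuting automorphisms and
amalgamation properties in stable and simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goodrick, Kim, and Kolesnikov proved that the automorphism group measuring the
failure of $3$-uniqueness in a stable theory is abelian, and that it is the
inverse limit of the finite groups attached to symmetric witnesses. We give a
short proof of this theorem that uses no groupoids. Both assertions follow from
one commutation lemma, which is proved by two applications of stationarity.

We also shorten the proof of their theorem that a simple theory with
$(n-1)$-uniqueness and $(n+1)$-existence has $n$-uniqueness.
\end{abstract}

\section*{Introduction}

Let $a,b,c$ be independent realizations of a strong type in a stable theory, and
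let a bar denote algebraic closure. The set
$$
\wt{ab}=\ov{ab}\cap\dcl(\ov{ac}\,\ov{bc})
$$
can be larger than $\dcl(\bar a\bar b)$. When it is, $3$-uniqueness fails, and
Hrushovski \cite{Hr} related such failures to definable groupoids. Goodrick, Kim,
and Kolesnikov \cite[Theorem~2.18]{GKK} proved that $\Aut(\wt{ab}/\bar a\bar b)$
is a profinite abelian group, namely the inverse limit of the finite groups $G_f$
attached to symmetric witnesses. In \cite{GKK2} they identified this group with
the second homology group of the type.

The proof in \cite{GKK} has four stages. One first shows that there are enough
full symmetric witnesses, by adapting a construction of Goodrick and Kolesnikov
\cite{GK}. Each witness is then turned into a groupoid, again by \cite{GK}. Next,
the vertex groups of the groupoid are shown to be abelian, and finally they are
identified with $G_f$. The later treatments known to us also pass through
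groupoids \cite{KKL} or their higher-dimensional analogues \cite{GKK3,GKK4}.

In Section~2 we prove the theorem directly (Theorem~\ref{main}). The reason for
commutativity is as follows. Take $\sigma,\tau\in\Aut(\ov{ab}/\bar a\bar b)$. By
stationarity, $\sigma$ extends by the identity on $\ov{bc}$, and $\tau$ extends
by the identity on $\ov{ac}$. The commutator of the extensions fixes both
$\ov{ac}$ and $\ov{bc}$, so it fixes $\wt{ab}$. The same argument works when
$\tau$ is allowed to move $b$ (Lemma~\ref{commute}), and in this form it also
replaces the construction of witnesses. It shows that \emph{every} element of
$\wt{ab}\setminus\dcl(\bar a\bar b)$ is already a full symmetric witness once
finitely many elements of $\bar a$ and $\bar b$ are appended to it
(Proposition~\ref{witness}). The proof relies only on basic stability theory. The
results of \cite{GKK} on vertex groups come out as a corollary.

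The commutator trick is familiar in group theory. It underlies Ribet's lemma on
subgroups of a product that project onto each pair of factors \cite{Ri}, and it
is close to the Eckmann--Hilton argument \cite{EH}. The nearest model-theoretic
precedent known to us is due to Kim, Kim, and Lee
\cite[Lemma~3.8 and Claim~3.9]{KKL}. They use stationarity and an auxiliary
independent point to prove a centrality statement, working inside a groupoid that
is already known to be abelian.

Section~3 treats the other principal result of \cite{GKK}, Corollary~3.17 there:
in a simple theory, $(n-1)$-uniqueness and $(n+1)$-existence imply
$n$-uniqueness. We keep the idea, from the proof of \cite[Theorem~3.16]{GKK}, of
doubling a vertex and localizing at its two copies. One conjugation then gives
the required isomorphism, so the two-stage passage through the boundary property
$B(n)$ is not needed. Sections~2 and~3 are independent of each other.

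\section{Stationarity and the amalgamation properties}

Let $T$ be a complete simple theory with monster model $\C$. If $T$ is stable, we
work in $\C^{eq}$ and $\ov X$ means $\acl(X)$. Otherwise we work in $\C^{heq}$
and $\ov X$ means $\bdd(X)$. We call $\ov X$ the \emph{closure} of $X$. To
\emph{fix} a set always means to fix it pointwise, and $\Aut(X/Y)$ is the group
of permutations of $X$ induced by automorphisms of $\C$ that fix $Y$. Any
automorphism $\sigma$ maps $\ov X$ onto $\ov{\sigma(X)}$.

We use the basic properties of nonforking freely. In a stable theory, types over
closed sets are stationary \cite[Section~8.5]{TZ}, which we apply in the
following form.

\begin{fact}\label{stat}
Let $T$ be stable, $C=\ov C$, and $\sigma\in\Aut(\C/C)$. If $X$ and $\sigma(X)$
are each independent from $Y$ over $C$, then some automorphism of $\C$ agrees
with $\sigma$ on $X$ and fixes $C\cup Y$.
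\end{fact}

The next definitions come from \cite{Hr,GKK} and are used only in Section~3. Put
$n=\{0,\dots,n-1\}$, and regard the power set $\cP(n)$ and
$\Pm(n)=\cP(n)\setminus\{n\}$ as categories under inclusion. Let $\cC$ be the
category of closed sets and elementary maps. If $\A$ is a functor from $\cP(n)$
or $\Pm(n)$ to $\cC$ and $s\subseteq t$, we write $\A_{s,t}:\A(s)\to\A(t)$ for
the transition map and $\A_t(s)$ for its image.

\begin{definition}
The functor $\A$ is \emph{independent} if, for each nonempty $t$ in its domain,
the \emph{vertices} $\A_t(\{i\})$, $i\in t$, are independent over
$\A_t(\emptyset)$. It is \emph{closed} if each such $\A(t)$ is the closure of its
vertices.

An \emph{$n$-amalgamation problem} is a functor $\Pm(n)\to\cC$, and its
\emph{solutions} are its extensions to $\cP(n)$. Solutions $\A'$ and $\A''$ are
\emph{isomorphic} if some elementary map $\varphi:\A'(n)\to\A''(n)$ satisfies
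$\varphi\circ\A'_{t,n}=\A''_{t,n}$ for all $t\subsetneq n$.
\end{definition}

\begin{definition}
Consider all closed independent $n$-amalgamation problems. The theory $T$ has
\emph{$n$-existence} if each has an independent solution, and
\emph{$n$-uniqueness} if each has at most one closed independent solution up to
isomorphism.
\end{definition}

\section{The automorphism group of a failure of $3$-uniqueness}

In this section $T$ is stable and $p$ is a complete type over an algebraically
closed set, whose elements we name by constants. Realizations of $p$ may be
infinite tuples. Finite tuples are treated as elements of $\C^{eq}$.

\subsection{Background}

Let $a,b,c$ be independent realizations of $p$, and define $\wt{ab}$ as in the
introduction. By stationarity any two choices of $c$ are conjugate over
$\ov{ab}$, so $\wt{ab}$ does not depend on $c$. Hence $\wt{ab}=\wt{ba}$, and an
automorphism taking $ab$ to $a'b'$ maps $\wt{ab}$ onto $\wt{a'b'}$. The set
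$\wt{ab}$ is definably closed and contains $\bar a\bar b$.

\begin{definition}[\cite{GK,GKK}]\label{def-witness}
A \emph{symmetric witness} consists of independent tuples $a_1,a_2,a_3$ and
elements $f_{12},f_{23},f_{13}$ such that:
\begin{enumerate}
\item $f_{ij}\in\ov{a_ia_j}$;
\item $f_{12}\notin\dcl(\bar a_1\bar a_2)$;
\item $a_1a_2f_{12}\equiv a_2a_3f_{23}\equiv a_1a_3f_{13}$;
\item $(f_{12},f_{23},f_{13})$ satisfies a formula $\theta(x,y,z)$ over
$\emptyset$ which determines each of these three elements uniquely from the other
two.
\end{enumerate}
The witness is \emph{full} if also
\begin{enumerate}
\item[(5)] $\tp(f_{12}/a_1a_2)\vdash\tp(f_{12}/\bar a_1\bar a_2)$.
\end{enumerate}
A triple $(a_1,a_2,f_{12})$ that can be completed to a (full) symmetric witness
is called one too.
\end{definition}

In \cite{GK,GKK} the $a_i$ are finite. We allow infinite tuples only in order to
cover types of infinite tuples at the same time.

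\begin{definition}
For $f\in\wt{ab}$, let $\Pi_f$ be the finite set of conjugates of $f$ over
$\bar a\bar b$, and let $G_f=\Aut(\Pi_f/\bar a\bar b)$. Write $f\le f'$ if
$f\in\dcl(f')$. In that case $\Pi_f\subseteq\dcl(\Pi_{f'})$, so there is a
natural homomorphism $G_{f'}\to G_f$. Put
$$
I=\{f\in\wt{ab}\mid (a,b,f)\text{ is a symmetric witness}\},\qquad
\Gamma=\varprojlim_{f\in I}G_f,
$$
where $\Gamma$ is trivial if $I$ is empty.
\end{definition}

\subsection{Commuting automorphisms}

\begin{lemma}\label{commute}
Let $a,b\models p$ be independent, let $\sigma,\tau\in\Aut(\C/\bar a)$, and put
$b'=\tau(b)$. If $\sigma$ fixes $\ov{bb'}$, then $\sigma\tau$ and $\tau\sigma$
agree on $\wt{ab}$.
\end{lemma}

\begin{proof}
The restrictions of $\sigma\tau$ and $\tau\sigma$ to $\ov{ab}$ depend only on the
restriction of $\sigma$ to $\ov{abb'}$ and that of $\tau$ to $\ov{ab}$. Take
$d\models p$ independent from $abb'$. Applying Fact~\ref{stat} over $\ov{bb'}$
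and over $\bar a$, we may therefore assume that
$$
\sigma\text{ fixes }\ov{bb'd}\qquad\text{and}\qquad\tau\text{ fixes }\ov{ad}.
$$
On $\ov{ad}$ both products equal $\sigma$, because $\sigma$ maps this set onto
itself and $\tau$ fixes it. On $\ov{bd}$ both products equal $\tau$, because
$\sigma$ fixes this set and its image $\ov{b'd}$ under $\tau$. So the products
agree on $\dcl(\ov{ad}\,\ov{bd})$, which contains $\wt{ab}$.
\end{proof}

Taking $b'=b$ gives the following.

\begin{corollary}\label{abelian}
The group $\Aut(\wt{ab}/\bar a\bar b)$ is central in $\Aut(\wt{ab}/\bar a\,b)$.
In particular it is abelian, and so are its quotients $G_f$. \qed
\end{corollary}

\subsection{Symmetric witnesses and the inverse limit}

The lemma also shows that symmetric witnesses are cofinal in $\wt{ab}$.

\begin{proposition}\label{witness}
Let $f\in\wt{ab}\setminus\dcl(\bar a\bar b)$. There are finite tuples $a^*$ from
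$\bar a$ and $b^*$ from $\bar b$ such that, for $f^*=a^*b^*f$, the triple
$(a,b,f^*)$ is a symmetric witness and $(a^*,b^*,f^*)$ is a full symmetric
witness.
\end{proposition}

\begin{proof}
By stationarity there are $\tau\in\Aut(\C/\bar a)$ with $\tau(b)=c$ and
$\tau'\in\Aut(\C/\bar c)$ with $\tau'(a)=b$. Put $h=\tau(f)\in\wt{ac}$ and
$g=\tau'(h)\in\wt{bc}$. We claim that each of $f,g,h$ is definable from the other
two over $\bar a\bar b\bar c$.

Let $\rho\in\Aut(\C/\bar a\bar b\bar c)$. By Fact~\ref{stat} over $\bar b$, some
automorphism $\sigma$ agrees with $\rho$ on $\ov{ab}$ and fixes $\ov{bc}$. Then
$\sigma'=\sigma^{-1}\rho$ fixes $\ov{ab}$ and agrees with $\rho$ on $\ov{bc}$.
Lemma~\ref{commute} applies to $\sigma,\tau$ for the pair $(a,b)$, and to
$\sigma',\tau'$ for the pair $(c,a)$. It gives
$$
\sigma(h)=\sigma\tau(f)=\tau\sigma(f)=\tau\rho(f),\qquad
\rho(g)=\sigma'\tau'(h)=\tau'\sigma'(h).
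$$
Consequently
\begin{align*}
\rho(f)=f&\iff\sigma(h)=h,\\
\rho(g)=g&\iff\sigma'(h)=h,\\
\rho(h)=h&\iff\sigma\sigma'(h)=h.
\end{align*}
If two of $\sigma,\sigma',\sigma\sigma'$ fix $h$, so does the third. This proves
the claim.

For a finite tuple $a^*$ from $\bar a$, put $b^*=\tau'(a^*)$ and $c^*=\tau(b^*)$.
Since $\tau'(\bar a)=\bar b$ and $\tau(\bar b)=\bar c$, we can take $a^*$ so
large that the claim holds over $a^*b^*c^*$ and the algebraic type
$\tp(f/\bar a\bar b)$ is isolated by a formula over $a^*b^*$. Put
$$
f_{12}=a^*b^*f,\qquad f_{13}=\tau(f_{12})=a^*c^*h,\qquad
f_{23}=\tau'(f_{13})=b^*c^*g.
$$
Any two of these contain $a^*b^*c^*$, so they define the third over $\emptyset$.
The conjunction of three defining formulas gives condition (4) of
Definition~\ref{def-witness}. For either triple of vertices, $(a,b,c)$ or
$(a^*,b^*,c^*)$, condition (3) is witnessed by $\tau$ and $\tau'$, and (2) holds
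by the assumption on $f$. The isolating formula gives (5) and
$f_{12}\in\ov{a^*b^*}\subseteq\ov{ab}$, and then (1) follows from (3).
\end{proof}

\begin{theorem}[{\cite[Theorem~2.18]{GKK}}]\label{main}
The set $I$ is directed, and restriction is an isomorphism from
$\Aut(\wt{ab}/\bar a\bar b)$ onto $\Gamma$. This group is profinite and abelian.
\end{theorem}

\begin{proof}
If $\wt{ab}=\dcl(\bar a\bar b)$, then $I$ is empty and both groups are trivial.
Otherwise any finite tuple from $\wt{ab}$ can be lengthened, within $\wt{ab}$, to
one outside $\dcl(\bar a\bar b)$. By Proposition~\ref{witness} it is then a
subtuple of a member of $I$. Hence $I$ is directed and restriction is injective.

Let $(\gamma_f)_{f\in I}\in\Gamma$. As $I$ is directed, any finitely many of the
$\gamma_f$ are induced by a single automorphism over $\bar a\bar b$. So
$\id_{\bar a\bar b}\cup\bigcup_f\gamma_f$ is an elementary map. It extends to an
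automorphism of $\C$, whose restriction to $\wt{ab}$ is a preimage of
$(\gamma_f)$. Finally, each $G_f$ is finite, and is abelian by
Corollary~\ref{abelian}.
\end{proof}

We finish by recovering the statements about vertex groups in
\cite[Corollary~2.7 and Proposition~2.15]{GKK}. The groupoid that \cite{GK}
attaches to a full symmetric witness satisfies the hypotheses below; see
\cite[Lemma~2.14]{GK} or \cite[Fact~3.4]{KKL}.

\begin{corollary}
Let $(a,b,f)$ be a full symmetric witness. Let $\G$ be a groupoid, type-definable
over $\emptyset$, with $a$ and $b$ among its objects. Suppose that there is an
$ab$-definable bijection from the set of realizations of $\tp(f/ab)$ onto
$\mor_\G(a,b)$. Then $\mor_\G(a,a)$ is isomorphic to $G_f$, and so it is abelian.
\end{corollary}

\begin{proof}
Conditions (1), (3), and (4) give $f\in\wt{ab}$, with $p=\tp(a)$. By (5) we may
identify $\Pi_f$ with $\mor_\G(a,b)$. The group $H=\mor_\G(a,a)$ is finite, so it
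lies in $\bar a$, and $u\mapsto f\circ u$ is a bijection $H\to\Pi_f$. For
$\gamma\in G_f$ write $\gamma(f)=f\circ u_\gamma$. Then
$\gamma(f\circ u)=f\circ u_\gamma\circ u$ for all $u\in H$, so
$\gamma\mapsto u_\gamma$ is an injective homomorphism $G_f\to H$. It is onto
because $G_f$ is transitive on $\Pi_f$.
\end{proof}

\section{From $(n+1)$-existence to $n$-uniqueness}

Here $T$ is simple. We put two given solutions on two faces of a larger simplex,
and compare it with a simplex that has the first solution on both faces.

\begin{theorem}[{\cite[Corollary~3.17]{GKK}}]\label{uniqueness}
Let $n\ge3$. If $T$ has $(n-1)$-uniqueness and $(n+1)$-existence, then it has
$n$-uniqueness.
\end{theorem}

\begin{proof}
Let $\A'$ and $\A''$ be closed independent solutions of one $n$-amalgamation
problem. Put $u=\{0,\dots,n-2\}$, $x=n-1$, and $y=n$. We write $sx$ for
$s\cup\{x\}$, and so on; thus $n=ux$ and $N:=n+1=uxy$. Renaming $x$ as $y$, we
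can also regard $\A'$ and $\A''$ as functors on $\cP(uy)$.

First we join two copies of $\A'$. Let $F=\A'_n(u)$, and choose
$\pi\in\Aut(\C/F)$ with $\pi(\A'(n))$ independent from $\A'(n)$ over $F$. The
sets $b_i=\A'_n(\{i\})$ for $i\in n$, together with $b_y=\pi(b_x)$, are
independent over $\A'_n(\emptyset)$. Let $\bar b_t$ be the closure of
$\A'_n(\emptyset)\cup\bigcup_{i\in t}b_i$. For $t\subseteq N$ we define an
elementary map $e_t$ onto $\bar b_t$ by setting, for $s\subseteq u$,
$$
e_s=\A'_{s,n},\qquad e_{sx}=\A'_{sx,n},\qquad e_{sy}=\pi\circ\A'_{sx,n},\qquad
e_{sxy}=\id_{\bar b_{sxy}}.
$$
Then $\B(t)=\dom(e_t)$ and $\B_{t,t'}=e_{t'}^{-1}\circ e_t$ define a closed
independent functor $\B$ on $\cP(N)$. Since $\pi$ fixes $F$, it restricts to
$\A'$ on both $\cP(ux)$ and $\cP(uy)$, and
\begin{equation}\label{swap}
\pi\text{ fixes }\B_N(u),\qquad
\pi\circ\B_{sx,N}=\B_{sy,N}\ \text{ for all }s\subsetneq u.
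\end{equation}

Now restrict $\B$ to $\Pm(N)$, and replace the copy of $\A'$ on $\cP(uy)$ by
$\A''$. This changes only the value at $uy$, which is maximal in $\Pm(N)$, and
the maps into it. So the result is a closed independent $(n+1)$-amalgamation
problem. Let $\B'$ be an independent solution. Shrinking $\B'(N)$, we may assume
that $\B'$ is closed.

The functors $s\mapsto\B(sxy)$ and $s\mapsto\B'(sxy)$ on $\cP(u)$ are closed and
independent, and they coincide on $\Pm(u)$. By $(n-1)$-uniqueness there is
$\sigma\in\Aut(\C)$ with $\sigma\circ\B_{sxy,N}=\B'_{sxy,N}$ for all
$s\subsetneq u$. Composing with transition maps, we get
$$
\sigma\circ\B_{t,N}=\B'_{t,N}\quad\text{whenever }u\not\subseteq t.
$$
As $n\ge3$, this covers every singleton $t$. So $\sigma$ maps $\B_N(u)$ onto
$\B'_N(u)$, each being the closure of its vertices. It follows that \eqref{swap}
holds for $\B'$ and $\pi'=\sigma\pi\sigma^{-1}$.

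In particular $\pi'$ maps the vertices of $\B'_N(ux)$ onto those of $\B'_N(uy)$,
and so
$$
\varphi=(\B'_{uy,N})^{-1}\circ\pi'\circ\B'_{ux,N}
$$
is an elementary map from $\A'(n)$ onto $\A''(n)$. A proper subset $t$ of $n$ is
either contained in $u$ or of the form $sx$ with $s\subsetneq u$. In these two
cases, the two parts of \eqref{swap} for $\B'$ and $\pi'$ give
$\varphi\circ\A'_{t,n}=\A''_{t,n}$.
\end{proof}

\begin{remark}
The intermediate result \cite[Theorem~3.16]{GKK} is that the same hypotheses give
$B(n)$. In the notation above, $B(n)$ says the following for $a_0,\dots,a_{n-1}$
independent over a base, where $\bar a_s$ is the closure of the base and
$\{a_i\mid i\in s\}$: any $e\in\bar a_u$ definable from
$\bigcup_{s\subsetneq u}\bar a_{sx}$ is definable from
$\bigcup_{s\subsetneq u}\bar a_s$. This follows from $n$-uniqueness in the usual
way. If an automorphism $\sigma$ fixes the latter union, compare the functor
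$s\mapsto\bar a_s$ of inclusions with the one in which the inclusion
$\bar a_u\to\bar a_n$ is replaced by $\sigma$. An isomorphism between these
solutions agrees with $\sigma$ on $\bar a_u$ and fixes each $\bar a_{sx}$ with
$s\subsetneq u$. Hence $\sigma(e)=e$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{EH}
B.~Eckmann and P.~J. Hilton, \emph{Group-like structures in general categories
I. Multiplications and comultiplications}, Math. Ann. \textbf{145} (1962),
227--255.

\bibitem{GKK}
J.~Goodrick, B.~Kim, and A.~Kolesnikov, \emph{Amalgamation functors and boundary
properties in simple theories}, Israel J. Math. \textbf{193} (2013), 169--207.
Statement numbers refer to arXiv:1006.4410.

\bibitem{GKK2}
J.~Goodrick, B.~Kim, and A.~Kolesnikov, \emph{Homology groups of types in model
theory and the computation of $H_2(p)$}, J. Symbolic Logic \textbf{78} (2013),
1086--1114.

\bibitem{GKK3}
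J.~Goodrick, B.~Kim, and A.~Kolesnikov, \emph{Type-amalgamation properties and
polygroupoids in stable theories}, arXiv:1404.1525.

\bibitem{GKK4}
J.~Goodrick, B.~Kim, and A.~Kolesnikov, \emph{Homology groups of types in stable
theories and the Hurewicz correspondence}, arXiv:1412.3864.

\bibitem{GK}
J.~Goodrick and A.~Kolesnikov, \emph{Groupoids, covers, and $3$-uniqueness in
stable theories}, J. Symbolic Logic \textbf{75} (2010), 905--929.

\bibitem{Hr}
E.~Hrushovski, \emph{Groupoids, imaginaries and internal covers}, Turkish J.
Math. \textbf{36} (2012), 173--198.

\bibitem{KKL}
B.~Kim, S.~Kim, and J.~Lee, \emph{Non-commutative groupoids obtained from the
failure of $3$-uniqueness in stable theories}, arXiv:1504.07731.

\bibitem{Ri}
K.~A. Ribet, \emph{Galois action on division points of abelian varieties with
real multiplications}, Amer. J. Math. \textbf{98} (1976), 751--804.

\bibitem{TZ}
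K.~Tent and M.~Ziegler, \emph{A Course in Model Theory}, Lecture Notes in Logic
\textbf{40}, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
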